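\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{shuffle}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{definition}{\indent Definition}
\newtheorem{lemma}[definition]{\indent Lemma}
\newtheorem{corollary}[definition]{\indent Corollary}
\newtheorem{theorem}[definition]{\indent Theorem}
\newtheorem{proposition}[definition]{\indent Proposition}

\newenvironment{proof}{\textbf{Proof.}}{\hfill $\Box$\par\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\NB}{\overline{\mathcal{N}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\siso}{\g_{SISO}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
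\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\as}{\operatorname{as}}

\begin{document}

\title{Post-Lie algebras associated to arbitrary representations\\ and their polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Foissy attached a post-Lie algebra to each representation of a particular solvable Lie algebra; the algebra $\siso$ of the affine SISO feedback group arises in this way.
We extend his theorem to the space $T(V)\otimes\g$, for any Lie algebra $\g$ and any $\g$-module $V$.
We then determine all the polynomial identities of this algebra from those of $\g$ and of its image in $\End(V)$, in characteristic zero and under the sharp condition $\dim V\geq 2$.
In particular, the post-Lie identities of $\siso$ all follow from the metabelian law, and its pre-Lie product satisfies no identity beyond the pre-Lie axiom.
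We give a basis of the relatively free algebra and prove that generic formal series generate a copy of it.
\end{abstract}

\tableofcontents

\section*{Introduction}

Affine feedback of a control system with one input and one output is governed by a group of noncommutative series, due to Gray and Ebrahimi-Fard \cite{Gray}.
Its infinitesimal structure was described by Foissy \cite{Foissy} as a member of the following family.
Take a vector space $V$, endomorphisms $F_1,\ldots,F_N$ of $V$ and scalars $a_1,\ldots,a_N$. The space $T(V)^N$ has two products, given for $f,g\in T(V)$ and $x\in V$ by:
\begin{align*}
\emptyset\epsilon_i*g\epsilon_j&=0,&
xf\epsilon_i*g\epsilon_j&=x(f\epsilon_i*g\epsilon_j)+F_j(x)(f\shuffle g)\epsilon_i,&
f\epsilon_i\diamond g\epsilon_j&=a_i(f\shuffle g)\epsilon_j.
\end{align*}
Let $\{-,-\}$ be the commutator of $\diamond$ and let $\bullet=*+\diamond$. The main theorem of \cite[Section 3.2]{Foissy} says that three properties are equivalent:
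\begin{itemize}
\item the product $\bullet$ is pre-Lie;
\item the pair $(\{-,-\},*)$ is post-Lie, in the sense of \cite{Vallette};
\item the $F_i$ form a representation of the Lie algebra $\g_a$ with bracket $[\epsilon_i,\epsilon_j]=a_j\epsilon_i-a_i\epsilon_j$.
\end{itemize}
The algebra $\siso$ corresponds to $a=(1,0)$, $V=\K^2$ and:
\begin{align*}
F_1&=\begin{pmatrix}0&0\\0&1\end{pmatrix},&F_2&=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\end{align*}

This theorem decides when certain identities of degree $3$ hold, for one family of metabelian Lie algebras.
In this text we treat all Lie algebras, and the identities of all degrees.
We replace $T(V)^N$ by $L=T(V)\otimes\g$, where $\g$ is any algebra and $F:\g\longrightarrow\End(V)$ is any linear map.
\begin{enumerate}
\item $L$ is post-Lie if, and only if, $\g$ is a Lie algebra and $F$ is a right action. Likewise, $(L,\bullet)$ is pre-Lie if, and only if, $\g$ is pre-Lie and $F$ is a right action of its Lie algebra (Theorem \ref{theoequiv}).
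\item Our main result is Theorem \ref{theomain}. Suppose that $L$ is post-Lie, that the characteristic is zero and that $\dim V\geq2$. Then \emph{every} identity of $L$ follows from the post-Lie axioms and from:
\begin{align*}
\omega(z_1,\ldots,z_k)&=0,&&\mbox{for $\omega$ an identity of the Lie algebra $\g$},\\
z*\omega(z_1,\ldots,z_k)&=0,&&\mbox{for $\omega$ an identity of the Lie algebra $\g/\Ker(F)$}.
\end{align*}
The theorem allows further operations on $\g$, such as $\diamond$, and provides a basis of the multilinear part of the relatively free algebra.
\item In the completion of $L$, a generic sequence of elements satisfies no other relation: it freely generates the relatively free algebra (Theorem \ref{theogeneric}).
\end{enumerate}
For instance, the identities of the post-Lie algebra $\siso$ are the consequences of the post-Lie axioms and of:
$$\{\{z_1,z_2\},\{z_3,z_4\}\}=0,$$
whereas $(\siso,\bullet)$ generates the variety of all pre-Lie algebras.\\

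Let us situate these results. The case $\dim\g=1$ is the Com-PreLie algebra $T(V,\varphi)$ attached by Foissy to an endomorphism $\varphi$ \cite{Foissy2}.
He showed that, in a generic case, letters generate a free pre-Lie subalgebra \cite[Theorem 31 and Corollary 32]{Foissy2}; this is the closest antecedent of points 2 and 3 that we know.
It does not cover feedback algebras such as $\siso$, which contains no nonzero free pre-Lie algebra (Section \ref{secgeneric}).
The partitioned trees that index our bases were introduced in \cite{Foissy1} to describe free Com-PreLie algebras; that paper also presents the algebra of additive feedback by generators and relations.
Ebrahimi-Fard, Gray and Venkatesh \cite{EGV} later integrated the post-Lie structure of the SISO case to a post-group, and multivariable additive and multiplicative feedback are treated in \cite{GDE,EV}.
Point 1 is elementary. It is analogous to the construction of a post-Lie algebra from a Lie algebra acting on a manifold \cite{MK}, although our product $*$ is not $T(V)$-linear in its second argument.
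To our knowledge, points 2 and 3 are new even for $\siso$.\\

The first section contains the construction of $L$.
The second one concerns the shuffle algebra alone. We show that the derivations occurring in $*$ have no nontrivial linear relation over $T(V)$ (Proposition \ref{propfree}), and deduce that the operators attached to partitioned forests are linearly independent (Theorem \ref{theoforests}).
This plays the role of the classical independence of elementary differentials \cite{Butcher}, but the dimension does not have to grow with the trees: two letters suffice in all degrees.
The third section gives the identities of $L$, and the last one the applications.
For $\dim V=1$ we show that additional identities appear; we do not determine them all.\\

\textbf{Notations.}
\begin{enumerate}
\item The base field $\K$ is arbitrary in Section 1, and of characteristic zero afterwards.
\item $V$ is a vector space, of any dimension. We write $A$ for $T(V)$ with the commutative shuffle product $\shuffle$. Its unit is the empty word $\emptyset$. Juxtaposition denotes concatenation, so that for $x,y\in V$ and $f,g\in A$:
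$$xf\shuffle yg=x(f\shuffle yg)+y(xf\shuffle g).$$
\item For $f\in A$ and $P\in\End(A)$, $f\cdot P$ is the operator $g\mapsto f\shuffle P(g)$.
\item $A_{\geq d}$ is the ideal of $A$ spanned by the words of length at least $d$, and $[n]=\{1,\ldots,n\}$.
\end{enumerate}

\section{Post-Lie algebras associated to a representation}

\subsection{Reminders}

For any bilinear product $*$, we put:
$$\as_*(u,v,w)=(u*v)*w-u*(v*w)-(u*w)*v+u*(w*v).$$
The product is (right) \emph{pre-Lie} if $\as_*=0$. A (right) \emph{post-Lie algebra} is a Lie algebra, with bracket $\{-,-\}$, together with a product $*$ such that:
\begin{align}
\label{EQ1} u*\{v,w\}&=\as_*(u,v,w),\\
\label{EQ2} \{u,v\}*w&=\{u*w,v\}+\{u,v*w\}.
\end{align}

For $g\in A$ and $\varphi\in\End(V)$, let $D_{g\otimes\varphi}$ be the operator on $A$ defined by:
\begin{align*}
D_{g\otimes\varphi}(\emptyset)&=0,&D_{g\otimes\varphi}(xf)&=xD_{g\otimes\varphi}(f)+\varphi(x)(f\shuffle g)\qquad(x\in V,\ f\in A).
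\end{align*}
It is the right multiplication by $g$ in Foissy's algebra $T(V,\varphi)$, and it is a derivation of $\shuffle$ \cite[Theorem 2]{Foissy2}.
By linearity we obtain $D_p$ for all $p\in A\otimes\End(V)$. Let $\dd$ be the space of these derivations.

\begin{lemma}\label{lemcomm}
The map $p\mapsto D_p$ is injective. If $D=D_{g\otimes\varphi}$ and $D'=D_{h\otimes\psi}$, then:
$$[D',D]=D_{D'(g)\otimes\varphi}-D_{D(h)\otimes\psi}+D_{(g\shuffle h)\otimes(\psi\varphi-\varphi\psi)}.$$
In particular, $\dd$ is a Lie algebra.
\end{lemma}

\begin{proof} Write $p=\sum g_j\otimes\varphi_j$, with linearly independent $g_j$. For $x\in V$, $D_p(x)=\sum\varphi_j(x)g_j$, so $D_p=0$ forces all the $\varphi_j$ to vanish.
Both sides of the formula vanish on $\emptyset$. As $D'$ is a derivation:
\begin{align*}
D'D(xf)&=xD'D(f)+\psi(x)(D(f)\shuffle h)+\varphi(x)(D'(f)\shuffle g)\\
&\quad+\varphi(x)(f\shuffle D'(g))+\psi\varphi(x)(f\shuffle g\shuffle h).
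\end{align*}
Subtracting the same expression with $D$ and $D'$ exchanged:
\begin{align*}
[D',D](xf)&=x[D',D](f)+\varphi(x)(f\shuffle D'(g))-\psi(x)(f\shuffle D(h))\\
&\quad+(\psi\varphi-\varphi\psi)(x)(f\shuffle g\shuffle h).
\end{align*}
This is the recursion which defines the right-hand side. \end{proof}

\subsection{Construction}

\begin{definition}
Let $\g$ be a vector space and let $F:\g\longrightarrow\End(V)$, $b\mapsto F_b$, be linear. We put $L=A\otimes\g$ and, for $v\in L$, we abbreviate $D_{(Id\otimes F)(v)}$ to $D_v$. The product $*$ of $L$ is:
$$(f\otimes a)*v=D_v(f)\otimes a.$$
Every $k$-linear operation $\omega$ on $\g$ is extended to $L$ by:
\begin{align}\label{EQext}
\omega(f_1\otimes a_1,\ldots,f_k\otimes a_k)=(f_1\shuffle\ldots\shuffle f_k)\otimes\omega(a_1,\ldots,a_k).
\end{align}
If $(\g,\{-,-\})$ is a Lie algebra, we call $F$ a \emph{right action} if $F_{\{b,c\}}=F_cF_b-F_bF_c$ for all $b,c\in\g$.
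\end{definition}

As $\shuffle$ is associative and commutative, (\ref{EQext}) also holds for multilinear composites of operations, so the multilinear identities of $\g$ pass to $L$.
As $D_v$ is a derivation of $A$, the map $u\mapsto u*v$ is a derivation of each operation (\ref{EQext}).

\begin{theorem}\label{theoequiv}
\begin{enumerate}
\item Let $\{-,-\}$ be a bilinear product on $\g$. Then $(L,\{-,-\},*)$ is post-Lie if, and only if, $\g$ is a Lie algebra and $F$ is a right action.
\item Let $\diamond$ be a bilinear product on $\g$, with commutator $\{-,-\}$, and let $\bullet=*+\diamond$ on $L$. The following conditions are equivalent:
\begin{enumerate}
\item $(L,\bullet)$ is pre-Lie.
\item $(\g,\diamond)$ is pre-Lie and $(L,\{-,-\},*)$ is post-Lie.
\item $(\g,\diamond)$ is pre-Lie and $F$ is a right action.
\end{enumerate}
\item There exists a Lie bracket on $L$, of any form, which makes $(L,*)$ post-Lie if, and only if, $F(\g)$ is a Lie subalgebra of $\End(V)$.
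\end{enumerate}
\end{theorem}

\begin{proof} We may assume $\g\neq(0)$. For $u=f\otimes a$ and $v,w\in L$:
\begin{align}\label{EQas}
\as_*(u,v,w)=\big([D_w,D_v]-D_{v*w}+D_{w*v}\big)(f)\otimes a.
\end{align}

1. Relation (\ref{EQ2}) always holds. The bracket of $L$ is Lie if that of $\g$ is, and conversely because $\emptyset\otimes\g$ is a subalgebra.
Put $C_{b,c}=F_cF_b-F_bF_c-F_{\{b,c\}}$. For $v=g\otimes b$ and $w=h\otimes c$, Lemma \ref{lemcomm} and (\ref{EQas}) give:
$$\as_*(u,v,w)-u*\{v,w\}=D_{(g\shuffle h)\otimes C_{b,c}}(f)\otimes a.$$
So (\ref{EQ1}) holds if $C=0$. For the converse, take $g=h=\emptyset$ and use the injectivity in Lemma \ref{lemcomm}.\\

2. By the first point, (b) and (c) are equivalent. Using $(u\diamond v)*w=(u*w)\diamond v+u\diamond(v*w)$, the terms of $(u\bullet v)\bullet w-u\bullet(v\bullet w)$ which involve both products add up to:
$$(u*w)\diamond v+(u*v)\diamond w-u*(v\diamond w).$$
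Hence:
$$\as_\bullet(u,v,w)=\as_\diamond(u,v,w)+\as_*(u,v,w)-u*\{v,w\},$$
and (b) implies (a). Assume (a). As $\bullet=\diamond$ on $\emptyset\otimes\g$, the algebra $\g$ is pre-Lie. So $\as_\diamond=0$ on $L$, the bracket is Lie, and the same formula gives (\ref{EQ1}).\\

3. Assume that such a bracket exists, and take $v=\emptyset\otimes b$, $w=\emptyset\otimes c$. Then $v*w=w*v=0$, so (\ref{EQ1}) and (\ref{EQas}) give $D_{\{v,w\}}=[D_w,D_v]=D_{\emptyset\otimes[F_c,F_b]}$.
By injectivity, $\emptyset\otimes[F_c,F_b]\in A\otimes F(\g)$, so $[F_c,F_b]\in F(\g)$.
Conversely, let $s:F(\g)\longrightarrow\g$ be a linear section of $F$. Then $\{b,c\}=s([F_c,F_b])$ is a Lie bracket on $\g$ for which $F$ is a right action, and the first point applies. \end{proof}

\textbf{Examples.}
\begin{enumerate}
\item Let $\g=\K^N$, with the associative product $\epsilon_i\diamond\epsilon_j=a_i\epsilon_j$. Its commutator is opposite to the bracket of $\g_a$, so a right action is a representation of $\g_a$. Here Theorem \ref{theoequiv}-2 is the theorem of \cite{Foissy}.
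\item Let $V=Vect(x_0,\ldots,x_m)$, $\g=\{\varphi\in\End(V)\mid\varphi(x_0)=0\}$ and $\varphi\diamond\psi=\psi\varphi$, and let $F$ be the inclusion. Then $L$ is both pre-Lie and post-Lie.
For $m=1$ it is $\siso$, and in general it is the analogue of $\siso$ with $m$ inputs. As $\g$ contains $\mathfrak{gl}_m$, it lies outside the previous family when $m\geq2$.
\end{enumerate}

\section{Independence results in the shuffle algebra}

From now on $\K$ has characteristic zero. Then $A$ is a polynomial algebra \cite{Radford}, and in particular a domain.
In this section we assume that $\dim V\geq2$. We fix a basis $X$ of $V$; letters and words are taken in $X$.

\subsection{Depth of an operator}

For a word $\alpha$, let $\partial_\alpha\in\End(A)$ delete the prefix $\alpha$: it sends $\alpha\beta$ to $\beta$, and the words which do not begin with $\alpha$ to $0$.
For $x\in X$, $\partial_x$ is a derivation of $A$, and:
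\begin{align*}
\partial_x\partial_\alpha&=\partial_{\alpha x},&\partial_\alpha\partial_x&=\partial_{x\alpha}.
\end{align*}
Every $P\in\End(A)$ has a unique expansion $P=\sum_\alpha c_\alpha(P)\cdot\partial_\alpha$, with $c_\alpha(P)\in A$; the sum may be infinite, but it is finite on each word.
Indeed, evaluation at a word $\beta$ gives:
$$P(\beta)=c_\beta(P)+\sum_{\beta=\alpha\gamma,\ \gamma\neq\emptyset}c_\alpha(P)\shuffle\gamma,$$
which determines the coefficients by induction on the length. For $x\in X$:
\begin{align}\label{EQdepth}
[\partial_x,P]=\sum_\alpha\partial_x(c_\alpha(P))\cdot\partial_\alpha+\sum_\alpha c_\alpha(P)\cdot(\partial_{\alpha x}-\partial_{x\alpha}).
\end{align}

\begin{definition}
An operator $P$ has \emph{depth} at most $r$ if $c_\alpha(P)=0$ for all words $\alpha$ of length greater than $r$. We denote by $H$ the space of operators of finite depth.
\end{definition}

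The space $H$ is stable under $P\mapsto f\cdot P$ and, by (\ref{EQdepth}), under $P\mapsto[\partial_x,P]$.

\begin{lemma}\label{lemdepth}
\begin{enumerate}
\item For $D\in\dd$ and $x\in X$, $[\partial_x,D]$ has depth at most $1$.
\item $\dd\cap H=(0)$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. We may take $D=D_{g\otimes\varphi}$. For $y\in X$, let $\varphi_{x,y}$ be the coefficient of $x$ in $\varphi(y)$. Then $[\partial_x,D](\emptyset)=0$ and:
$$[\partial_x,D](yf)=\delta_{x,y}D(f)+\varphi_{x,y}\,f\shuffle g-\delta_{x,y}D(f).$$
So $[\partial_x,D]=\sum_{y\in X}\varphi_{x,y}\,g\cdot\partial_y$.\\

2. Let $D\in\dd\cap H$ be nonzero, and let $\alpha$ be a word of maximal length such that $c_\alpha(D)\neq0$. As $c_\emptyset(D)=D(\emptyset)=0$, $\alpha$ is not empty.
Since $\dim V\geq2$, there is a letter $x$ different from the first letter of $\alpha$. The word $\alpha x$ does not begin with $x$, and $c_{\alpha x}(D)=0$. So (\ref{EQdepth}) gives:
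$$c_{\alpha x}([\partial_x,D])=c_\alpha(D)\neq0.$$
As $\alpha x$ has length at least $2$, this contradicts the first point. \end{proof}

\begin{proposition}\label{propfree}
Let $D_1,\ldots,D_s\in\dd$ be linearly independent over $\K$, and let $f_1,\ldots,f_s\in A$. If $\sum f_j\cdot D_j=0$, then $f_1=\ldots=f_s=0$.
\end{proposition}

\begin{proof} If $g_1,\ldots,g_s\in A$ satisfy $\sum g_j\cdot D_j\in H$, then for all $x\in X$, by Lemma \ref{lemdepth}-1:
$$\sum\partial_x(g_j)\cdot D_j=\left[\partial_x,\sum g_j\cdot D_j\right]-\sum g_j\cdot[\partial_x,D_j]\in H.$$
Therefore $\sum\partial_\alpha(f_j)\cdot D_j\in H$ for every word $\alpha$. Suppose that the $f_j$ are not all zero, and choose $\alpha$ of maximal length among the words which occur in at least one of them.
The elements $\partial_\alpha(f_j)$ are then scalar multiples of $\emptyset$, not all zero. We obtain a nonzero element of $\dd\cap H$, which contradicts Lemma \ref{lemdepth}-2. \end{proof}

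\subsection{Action of the enveloping algebra}

Let $\U$ be the enveloping algebra of $\dd$. It acts on $A$.

\begin{proposition}\label{propenv}
Let $J$ be a nonzero ideal of $A$ and let $k\geq1$. The following map is injective:
$$\left\{\begin{array}{rcl}
A\otimes\U^{\otimes k}&\longrightarrow&\Hom(J^{\otimes k},A)\\
g\otimes P_1\otimes\ldots\otimes P_k&\longmapsto&\big(f_1\otimes\ldots\otimes f_k\mapsto g\shuffle P_1(f_1)\shuffle\ldots\shuffle P_k(f_k)\big).
\end{array}\right.$$
\end{proposition}

\begin{proof} For $k=1$ we use the principal symbol. By the Poincar\'e-Birkhoff-Witt theorem, a nonzero element of $A\otimes\U$ acts as an operator:
$$P=\sum_{e_1+\ldots+e_s\leq r}g_e\cdot D_1^{e_1}\ldots D_s^{e_s},$$
where $D_1,\ldots,D_s\in\dd$ are linearly independent and the polynomial $\sigma=\sum_{e_1+\ldots+e_s=r}g_e\,\xi_1^{e_1}\ldots\xi_s^{e_s}$ is nonzero.
Suppose that $P(J)=(0)$. As $A$ is a domain, $r\geq1$.

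Let $Q$ be the fraction field of $A$, and let $\widetilde{\sigma}$ be the symmetric $r$-linear form on $Q^s$ such that $\widetilde{\sigma}(\xi,\ldots,\xi)=r!\,\sigma(\xi)$. For $h\in A$, put $dh=(D_1(h),\ldots,D_s(h))\in Q^s$.
The iterated commutator of $P$ with the multiplications by $h_1,\ldots,h_r\in A$ is the multiplication by $\widetilde{\sigma}(dh_1,\ldots,dh_r)$.
It vanishes on $J$, because $J$ is an ideal; so $\widetilde{\sigma}(dh_1,\ldots,dh_r)=0$.
The vectors $dh$ span $Q^s$: otherwise they would lie in a hyperplane, and clearing the denominators of its equation would contradict Proposition \ref{propfree}.
So $\widetilde{\sigma}=0$ and $\sigma=0$, a contradiction.\\

Let $k\geq2$. Write an element of the kernel as $\sum T_j\otimes P_j$, with $T_j\in A\otimes\U^{\otimes(k-1)}$ and with linearly independent $P_j\in\U$.
For $f_1,\ldots,f_{k-1}\in J$, the case $k=1$ shows that $\sum T_j(f_1,\ldots,f_{k-1})\otimes P_j=0$ in $A\otimes\U$. So each $T_j$ acts as zero, and $T_j=0$ by induction on $k$. \end{proof}

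\subsection{Operators associated to partitioned forests}

We use the partitioned trees of \cite{Foissy1}, with vertices labelled by positive integers.

\begin{definition}\label{deftrees}
Let $I$ be a finite set of positive integers.
\begin{enumerate}
\item A \emph{partitioned tree} $\tau$ on $I$ consists of a nonempty set $B\subseteq I$, its \emph{root block}, and, for each $i\in B$, of a possibly empty set of partitioned trees $\tau_{i,1},\ldots,\tau_{i,k_i}$, such that the vertex sets of all the $\tau_{i,j}$ form a partition of $I\setminus B$.
For fixed $i$, we number the $\tau_{i,j}$ by increasing smallest vertex. The \emph{blocks} of $\tau$ are $B$ and the blocks of the $\tau_{i,j}$.
\item An \emph{$m$-forest} on $I$ is a sequence $\Phi=(\tau_1,\ldots,\tau_m)$ of partitioned trees, in any order, whose vertex sets form a partition of $I$. The empty set carries only the $0$-forest.
\item A \emph{decoration} of a forest assigns an element of $\End(V)$ to each block other than the $m$ root blocks.
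\end{enumerate}
\end{definition}

Let $f=(f_i)_{i\in I}$ be a family of elements of $A$, and let $\tau$ be a decorated tree. Denoting by $\varphi_{i,j}$ the decoration of the root block of $\tau_{i,j}$, we define recursively:
\begin{align}\label{EQtree}
E_\tau(f)&=\prod_{i\in B}D_{i,k_i}\ldots D_{i,1}(f_i),&D_{i,j}&=D_{E_{\tau_{i,j}}(f)\otimes\varphi_{i,j}},
\end{align}
where the product is the shuffle product. For a decorated forest, we put:
$$E_\Phi(f)=E_{\tau_1}(f)\otimes\ldots\otimes E_{\tau_m}(f)\in A^{\otimes m}.$$
This is linear in each $f_i$ and in each decoration. For the $0$-forest, $E_\Phi=1\in\K$.\\

\textbf{Example.} The three partitioned trees on $\{1,2\}$ give $f_1\shuffle f_2$, $D_{f_2\otimes\varphi}(f_1)$ and $D_{f_1\otimes\varphi}(f_2)$.

\begin{theorem}\label{theoforests}
Let $J$ be a nonzero ideal of $A$ and let $\mathcal{B}$ be a basis of $\End(V)$. For all $I$ and $m$, the maps $E_\Phi:J^I\longrightarrow A^{\otimes m}$, where $\Phi$ runs over the $m$-forests on $I$ decorated by elements of $\mathcal{B}$, are linearly independent.
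\end{theorem}

\begin{proof} We argue by induction on $n=|I|$, for all $m$ at once. The case $n=0$ is clear. Let $n\geq1$, and suppose that:
\begin{align}\label{EQrel}
\sum_{\Phi\in S}\lambda_\Phi E_\Phi=0,
\end{align}
where $S$ is finite and nonempty and all the $\lambda_\Phi$ are nonzero. Let $B(\Phi)$ be the root block of the first tree of $\Phi$.
Choose $B$ minimal for inclusion among the $B(\Phi)$, $\Phi\in S$, and put $C=I\setminus B$ and $S_B=\{\Phi\in S\mid B(\Phi)=B\}$.
For $\Phi=(\tau_1,\ldots,\tau_m)\in S_B$, we use the notations of (\ref{EQtree}) for $\tau_1$ and put:
$$\Theta_\Phi=\left(\bigotimes_{i\in B}D_{i,k_i}\ldots D_{i,1}\right)\otimes E_{\tau_2}(f)\otimes\ldots\otimes E_{\tau_m}(f)\in\U^{\otimes|B|}\otimes A^{\otimes(m-1)}.$$
This depends only on $(f_i)_{i\in C}$. Let $\Theta=\sum_{\Phi\in S_B}\lambda_\Phi\Theta_\Phi$.\\

\textit{First step.} We show that $\Theta$ vanishes on $J^C$. Fix a letter $t$, and write $t^e$ for its $e$-th shuffle power. Let $A$ act on $A^{\otimes m}$ by multiplication on the first factor.
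For $i\in I$ and a multilinear map $M:J^I\longrightarrow A^{\otimes m}$, put:
$$(\nabla_iM)(f)=t\cdot M(f)-M(\ldots,t\shuffle f_i,\ldots).$$
The operators $\nabla_i$ commute. If $i\in B(\Phi)$, then $f_i$ enters $E_\Phi(f)$ only through the factor $D_{i,k_i}\ldots D_{i,1}(f_i)$ of $E_{\tau_1}(f)$.
This is a differential operator of order at most $n-1$ in $f_i$, so $\nabla_i^nE_\Phi=0$.

By minimality of $B$, the block $B(\Phi)$ meets $C$ for every $\Phi\in S\setminus S_B$. Hence $\prod_{i\in C}\nabla_i^n$ kills all the terms of (\ref{EQrel}) outside $S_B$.
Fix $(f_i)_{i\in C}$. The remaining relation says that the element:
$$\sum_{r\in\{0,\ldots,n\}^C}\ \prod_{i\in C}(-1)^{r_i}\binom{n}{r_i}\ t^{\,n|C|-\sum r_i}\otimes\Theta\big((t^{r_i}\shuffle f_i)_{i\in C}\big)$$
of $A\otimes\U^{\otimes|B|}\otimes A^{\otimes(m-1)}$ acts as zero on all $(f_i)_{i\in B}\in J^B$. By Proposition \ref{propenv}, this element is zero.
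The powers of $t$ are linearly independent, and $t^{n|C|}$ occurs in the first factor only for $r=0$. So $\Theta((f_i)_{i\in C})=0$.\\

\textit{Second step.} Among the families $k(\Phi)=(k_i)_{i\in B}$, $\Phi\in S_B$, choose one, $k$, with maximal sum $p=\sum k_i$.
By the Poincar\'e-Birkhoff-Witt theorem, there is for each $l\geq0$ a linear map $\sigma_l:\U\longrightarrow\dd^{\otimes l}$ which vanishes on the products of fewer than $l$ elements of $\dd$ and satisfies:
$$\sigma_l(D_l\ldots D_1)=\sum_{s\in\Sym_l}D_{s(1)}\otimes\ldots\otimes D_{s(l)}.$$
Apply $\big(\bigotimes_{i\in B}\sigma_{k_i}\big)\otimes Id$ to $\Theta$. If $k(\Phi)\neq k$, then $k_i(\Phi)<k_i$ for some $i$, and $\Theta_\Phi$ is sent to $0$.

Let $k(\Phi)=k$ and $s=(s_i)\in\prod_{i\in B}\Sym_{k_i}$. Let $\Phi^s$ be the decorated $(p+m-1)$-forest on $C$ formed by the trees $\tau_{i,s_i(j)}$, in the lexicographic order of $(i,j)$, followed by $\tau_2,\ldots,\tau_m$.
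The root blocks of its first $p$ trees lose their decorations $\varphi_{i,s_i(j)}$; let $\varphi(\Phi,s)\in\End(V)^{\otimes p}$ be the tensor product of these, in the same order.
Identifying $\dd$ with $A\otimes\End(V)$ by Lemma \ref{lemcomm}, we obtain on $J^C$:
$$\sum_{\substack{\Phi\in S_B,\\k(\Phi)=k}}\ \sum_s\lambda_\Phi\,E_{\Phi^s}\otimes\varphi(\Phi,s)=0.$$
Each $\varphi(\Phi,s)$ belongs to the basis of $\End(V)^{\otimes p}$ induced by $\mathcal{B}$. Moreover, as $B$ and $k$ are fixed, the pair $(\Phi^s,\varphi(\Phi,s))$ determines $(\Phi,s)$:
the first $p$ trees, cut into packets of sizes $k_i$, are the trees attached to the vertices $i\in B$, and their order within the packets gives $s$.
Since $|C|<n$, the induction hypothesis gives $\lambda_\Phi=0$ for all the forests $\Phi$ of this nonempty sum. This is a contradiction. \end{proof}

\section{Polynomial identities}

\subsection{The relatively free algebra}

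In order to treat the post-Lie, pre-Lie and Com-PreLie cases together, we fix the following data:
\begin{itemize}
\item a vector space $\g$ with a finite set $\Omega$ of multilinear operations, of arities at least $2$;
\item a bilinear polynomial $\{-,-\}$ in these operations, which is a Lie bracket on $\g$;
\item a right action $F$ of this Lie algebra on $V$.
\end{itemize}
The main examples are a Lie algebra with its bracket, and a pre-Lie algebra with $\Omega=\{\diamond\}$ and the commutator of $\diamond$. We regard $L$ as an algebra with the operations $\Omega\sqcup\{*\}$.

For a nonempty finite set $B$ of positive integers, let $\M(B)$ be the finite-dimensional space of formal multilinear polynomials in the variables $z_i$, $i\in B$, built with the operations of $\Omega$. We put:
\begin{align*}
\NN(B)&=\{\omega\in\M(B)\mid\forall a\in\g^B,\ \omega(a)=0\},\\
\NB(B)&=\{\omega\in\M(B)\mid\forall a\in\g^B,\ F_{\omega(a)}=0\}.
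\end{align*}
By Section 1, $L$ satisfies the following identities:
\begin{align}
\label{R1}\omega(z_1,\ldots,z_k)&=0,&&\omega\in\NN([k]),\\
\label{R2}z*\omega(z_1,\ldots,z_k)&=0,&&\omega\in\NB([k]),\\
\label{R3}\omega(z_1,\ldots,z_k)*z&=\sum_{i=1}^k\omega(z_1,\ldots,z_i*z,\ldots,z_k),&&\omega\in\Omega,\\
\label{R4}z_1*\{z_2,z_3\}&=\as_*(z_1,z_2,z_3).
\end{align}
If $F$ is injective, (\ref{R2}) follows from (\ref{R1}).

\begin{definition}
$\R$ is the free algebra on $z_1,z_2,\ldots$ in the variety defined by (\ref{R1})--(\ref{R4}). It is graded by the degrees in the variables. We denote by $\R(I)$ its component which is multilinear in the $z_i$, $i\in I$.
\end{definition}

Let $\tau$ be an undecorated partitioned tree on $I$, and let $\omega=(\omega_{B'})$ be a choice of an element of $\M(B')$ for each block $B'$ of $\tau$. With the notations of Definition \ref{deftrees}, we put recursively:
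\begin{align*}
\mu_\tau(\omega)&=\omega_B\big((t_i)_{i\in B}\big)\in\R(I),&t_i&=(\ldots(z_i*\mu_{\tau_{i,1}}(\omega))*\ldots)*\mu_{\tau_{i,k_i}}(\omega).
\end{align*}
This is linear in each $\omega_{B'}$. By (\ref{R1}) and (\ref{R2}), it induces a linear map:
$$\mu_\tau:W_\tau=\frac{\M(B)}{\NN(B)}\otimes\bigotimes_{B'\neq B}\frac{\M(B')}{\NB(B')}\longrightarrow\R(I).$$
Ordering the right factors in this way is the usual device for constructing monomial bases of free pre-Lie algebras \cite{AG}.

\begin{lemma}\label{lemspan}
$\R(I)$ is the sum of the spaces $\mu_\tau(W_\tau)$, where $\tau$ runs over the partitioned trees on $I$.
\end{lemma}

\begin{proof} Call a multilinear expression \emph{basic} if it has the form $\omega((t_i)_{i\in B})$, with $\omega\in\M(B)$ and $t_i=(\ldots(z_i*w_{i,1})*\ldots)*w_{i,k_i}$, where $k_i\geq0$ and the $w_{i,j}$ are arbitrary multilinear elements.
A variable is basic. An operation of $\Omega$, applied to basic expressions in disjoint sets of variables, gives a basic expression. By (\ref{R3}), if $u$ is basic and $w$ is multilinear in other variables, $u*w$ is a sum of basic expressions.
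So the basic expressions span $\R(I)$. Relation (\ref{R4}) reads:
$$(u*v)*w-(u*w)*v=u*(\{v,w\}+v*w-w*v).$$
Hence two consecutive factors $w_{i,j}$ of $t_i$ can be exchanged, at the cost of a term with smaller $k_i$. By induction on $k_i$, we may assume that $w_{i,1},\ldots,w_{i,k_i}$ are ordered by their smallest variables.
It remains to expand each $w_{i,j}$, by induction on $|I|$. \end{proof}

\subsection{Main theorem}

Let $L_{\geq d}=A_{\geq d}\otimes\g$. All the operations of $L$ are homogeneous for the length of words, so $L_{\geq d}$ is an ideal of $L$.

\begin{theorem}\label{theomain}
Assume that $\dim V\geq2$.
\begin{enumerate}
\item Every polynomial identity of $L$ is a consequence of (\ref{R1})--(\ref{R4}).
\item For all $I$, the maps $\mu_\tau$ define an isomorphism $\bigoplus_\tau W_\tau\longrightarrow\R(I)$, where $\tau$ runs over the partitioned trees on $I$.
\item Let $d\geq0$ and let $p_1,\ldots,p_m\in\R$ be linearly independent. There is a morphism $\pi:\R\longrightarrow L_{\geq d}$ such that $\pi(p_1),\ldots,\pi(p_m)$ are linearly independent.
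\end{enumerate}
\end{theorem}

\begin{proof} Fix $d\geq0$ and $m\geq1$. Let $Z\subseteq\R^{\otimes m}$ be the intersection of the kernels of the maps $\pi^{\otimes m}$, for all morphisms $\pi:\R\longrightarrow L_{\geq d}$.
For an undecorated forest $\Phi=(\tau_1,\ldots,\tau_m)$, put $W_\Phi=W_{\tau_1}\otimes\ldots\otimes W_{\tau_m}$ and $\mu_\Phi=\mu_{\tau_1}\otimes\ldots\otimes\mu_{\tau_m}$.\\

\textit{First step.} Let $w_\Phi\in W_\Phi$ be given for each $m$-forest $\Phi$ on $I$, and assume that $\xi=\sum\mu_\Phi(w_\Phi)\in Z$. We show that all the $w_\Phi$ vanish.

Let $a=(a_i)\in\g^I$. Sending $\omega_B$ to $\omega_B((a_i)_{i\in B})\in\g$ for each root block, and to the image of this element under $F$ for each other block, defines a linear map:
$$ev_a:W_\Phi\longrightarrow\g^{\otimes m}\otimes\bigotimes_{B\mbox{\scriptsize\ not a root}}\End(V).$$
Using a basis $\mathcal{B}$ of $\End(V)$, write $ev_a(w_\Phi)=\sum_\varphi c_{\Phi,\varphi}\otimes\bigotimes_B\varphi_B$, where $\varphi$ runs over the decorations of $\Phi$ by $\mathcal{B}$ and $c_{\Phi,\varphi}\in\g^{\otimes m}$; this sum is finite.

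For $f\in(A_{\geq d})^I$, let $\pi$ send $z_i$ to $f_i\otimes a_i$ if $i\in I$, and to $0$ otherwise.
By (\ref{EQext}), (\ref{EQtree}) and induction on $\tau$, we have $\pi(\mu_\tau(\omega))=E_\tau(f)\otimes\omega_B(a)$, where $B$ is the root block and each other block $B'$ is decorated by $F_{\omega_{B'}(a)}$.
Therefore, in $A^{\otimes m}\otimes\g^{\otimes m}$:
$$0=\pi^{\otimes m}(\xi)=\sum_{\Phi,\varphi}E_{(\Phi,\varphi)}(f)\otimes c_{\Phi,\varphi}.$$
This holds for all $f$, so all the $c_{\Phi,\varphi}$ vanish by Theorem \ref{theoforests}. Thus $ev_a(w_\Phi)=0$ for all $\Phi$ and all $a$.

Consider the factor of $W_\Phi$ indexed by a block $B$. By definition of $\NN(B)$ and $\NB(B)$, its dual is spanned by the evaluations at the families $(a_i)_{i\in B}$, composed with linear forms on $\g$ or on $\End(V)$.
The blocks are disjoint, so these families can be chosen independently of one another. Hence the linear forms which factor through some $ev_a$ span the dual of $W_\Phi$, and $w_\Phi=0$.

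For $m=1$, this and Lemma \ref{lemspan} prove point 2.\\

\textit{Second step.} We show that $Z=(0)$. By Lemma \ref{lemspan} and the first step, $Z$ contains no nonzero multilinear element.
It is stable under $\theta^{\otimes m}$ for every endomorphism $\theta$ of $\R$. Rescaling the variables, we see that it contains the multihomogeneous components of its elements.
Let $\xi\in Z$ be homogeneous of degree $n_i$ in $z_i$ for each $i$. Replace each $z_i$ by a sum of $n_i$ new variables, and let $\xi'$ be the component of the result which is multilinear in all of them. Then $\xi'\in Z$, so $\xi'=0$.
Sending the new variables back to the $z_i$ transforms $\xi'$ into $(\prod n_i!)\,\xi$. So $\xi=0$.\\

\textit{Last step.} If $p_1,\ldots,p_m$ are linearly independent, the tensor $\sum_{s\in\Sym_m}\sgn(s)\,p_{s(1)}\otimes\ldots\otimes p_{s(m)}$ is nonzero. Its image under some $\pi^{\otimes m}$ is then nonzero, which proves point 3.
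Point 1 is the case $m=1$, $d=0$. \end{proof}

\begin{corollary}\label{cordim}
Assume that $\dim V\geq2$, and let $c_k$ and $\overline{c}_k$ be the codimensions of $\NN([k])$ and $\NB([k])$ in $\M([k])$. Then:
$$\dim\R([n])=\sum_{\mbox{\scriptsize $\Pi$ partition of $[n]$}}n^{|\Pi|-2}\sum_{B\in\Pi}|B|\,c_{|B|}\prod_{B'\in\Pi\setminus\{B\}}\overline{c}_{|B'|}.$$
If $F$ is injective, this is $\displaystyle\sum_\Pi n^{|\Pi|-1}\prod_{B\in\Pi}c_{|B|}$.
\end{corollary}

\begin{proof} A partitioned tree with set of blocks $\Pi$ and root block $B$ is a tree on $\Pi$ rooted at $B$, together with the choice, for each other block, of a vertex in its parent.
By the weighted form of Cayley's formula, there are $|B|\,n^{|\Pi|-2}$ of them. We conclude with Theorem \ref{theomain}-2. \end{proof}

\subsection{The one-dimensional case}

\begin{lemma}\label{lemzero}
Assume that $F\neq0$. Any pre-Lie algebra, with $*$ as its product and with all the operations of $\Omega$ equal to zero, satisfies (\ref{R1})--(\ref{R4}).
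\end{lemma}

\begin{proof} As $F\neq0$, $\NN([1])=\NB([1])=(0)$. So each term of (\ref{R1})--(\ref{R3}) involves an operation of $\Omega$, and vanishes. Relation (\ref{R4}) becomes $\as_*=0$. \end{proof}

The hypothesis on $V$ in Theorem \ref{theomain} cannot be removed:

\begin{proposition}
Assume that $\dim V=1$ and $F\neq0$, and put $\{u,v\}_*=\{u,v\}+u*v-v*u$. Then $L$ satisfies the following identity, which is not a consequence of (\ref{R1})--(\ref{R4}):
$$\sum_{s\in\Sym_4}\sgn(s)\ z_6*\{\{\{\{z_5,z_{s(1)}\}_*,z_{s(2)}\}_*,z_{s(3)}\}_*,z_{s(4)}\}_*=0.$$
\end{proposition}

\begin{proof} By (\ref{EQ1}) and (\ref{EQas}), $D_{\{v,w\}_*}=[D_w,D_v]$. Here $A$ is a polynomial algebra $\K[t]$, so its derivations have the form $h\frac{d}{dt}$.
The coefficient of an iterated bracket of five of them is a combination of products of derivatives $h_1^{(r_1)}\ldots h_5^{(r_5)}$, with $r_1+\ldots+r_5=4$.
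Two of $r_1,\ldots,r_4$ are equal, since $0+1+2+3>4$. So antisymmetrization in $h_1,\ldots,h_4$ gives $0$, and the identity holds in $L$.

By Lemma \ref{lemzero}, the free associative algebra on $z_1,\ldots,z_6$ satisfies (\ref{R1})--(\ref{R4}). In this algebra, the word $z_6z_5z_1z_2z_3z_4$ has coefficient $1$ in the left-hand side. \end{proof}

\section{Applications}

Throughout this section, $\dim V\geq2$.

\subsection{The SISO algebra and Foissy's family}

\begin{corollary}\label{corprelie}
\begin{enumerate}
\item Let $(\g,\diamond)$ be a pre-Lie algebra and let $F$ be a nonzero right action. Every identity of $(L,\bullet)$ follows from the pre-Lie axiom. This applies to $(\siso,\bullet)$.
\item Let $\varphi\in\End(V)$ be nonzero. Every identity of $(T(V,\varphi),\shuffle,*)$ follows from the Com-PreLie axioms: $\shuffle$ is associative and commutative, $*$ is pre-Lie, and the right multiplications of $*$ are derivations of $\shuffle$.
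\item Let $\g$ be a Lie algebra and let $F$ be a faithful right action. Then $L$ generates the variety of all the post-Lie algebras whose bracket satisfies the identities of $\g$.
\end{enumerate}
\end{corollary}

\begin{proof} 1. By Theorem \ref{theomain}, an identity of $*+\diamond$ in $L$ follows from (\ref{R1})--(\ref{R4}). So it holds in the algebras of Lemma \ref{lemzero}, where $*+\diamond$ is an arbitrary pre-Lie product.

2. Take $\g=\K$ with its usual product, and $F_1=\varphi$. The commutator is zero, $F$ is injective, and the multilinear identities of $\K$ follow from associativity and commutativity.

3. Here (\ref{R2}) follows from (\ref{R1}), while (\ref{R3}) and (\ref{R4}) are the post-Lie axioms. \end{proof}

For example, if $\g$ is the free Lie algebra on two generators, acting on its enveloping algebra by right multiplication, $L$ generates the variety of all post-Lie algebras.\\

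We now list the identities of the algebras $T(V)^N$ of \cite{Foissy}. If $a=0$ or $N=1$, the bracket vanishes, and by Theorem \ref{theomain} the product $*$ is either zero or subject only to the pre-Lie axiom. The other cases are as follows.

\begin{corollary}\label{corsiso}
Let $N\geq2$ and $a\neq0$, and let $F_1,\ldots,F_N$ be a representation of $\g_a$ on $V$.
The identities of $(T(V)^N,\{-,-\},*)$ are the consequences of the post-Lie axioms, of the metabelian law $\{\{z_1,z_2\},\{z_3,z_4\}\}=0$, and of:
\begin{enumerate}
\item nothing more, if the $F_i$ do not all commute, as is the case for $\siso$;
\item $z_1*\{z_2,z_3\}=0$, if the $F_i$ commute and are not all zero;
\item $z_1*z_2=0$, if all the $F_i$ are zero.
\end{enumerate}
In the first case, the identities of $(T(V)^N,\diamond,*)$ are the consequences of (\ref{R3}), (\ref{R4}) and:
$$(z_1\diamond z_2)\diamond z_3=z_1\diamond(z_2\diamond z_3)=(z_2\diamond z_1)\diamond z_3.$$
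\end{corollary}

\begin{proof} Let $\chi$ be the linear form on $\g=\K^N$ such that $\chi(\epsilon_i)=a_i$. Then $b\diamond c=\chi(b)c$. The derived algebra of $\g$ is $\Ker(\chi)$, which is abelian and nonzero, and the $F_i$ commute if, and only if, $F$ vanishes on it.
Choose $e\in\g$ with $\chi(e)=1$ and a nonzero $c\in\Ker(\chi)$, with $F_c\neq0$ in the first case. Then $\{e,c\}=c$.

Let $k\geq2$. The multilinear Lie polynomials in $z_1,\ldots,z_k$ are spanned by the left-normed brackets beginning with $z_1$. In a metabelian Lie algebra, the entries after the second can be permuted. So, modulo the metabelian law, they are spanned by:
$$\omega_i=\{\ldots\{\{z_1,z_i\},z_{j_1}\},\ldots,z_{j_{k-2}}\},\qquad2\leq i\leq k,$$
where $j_1<\ldots<j_{k-2}$ are the remaining indices. Let $2\leq j\leq k$, and substitute $c$ for $z_j$ and $e$ for the other variables. Then $\omega_i$ takes the value $(-1)^k\delta_{i,j}c$.
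So the $\omega_i$ are independent modulo $\NN([k])$, and (\ref{R1}) amounts to the Lie axioms and the metabelian law.
In the first case they are also independent modulo $\NB([k])$, so $\NB=\NN$ and (\ref{R2}) is redundant.
In the second case, $\NB([1])=(0)$ and $\NB([k])=\M([k])$ for $k\geq2$. In the third case, $z_1\in\NB([1])$.

Finally, take $\Omega=\{\diamond\}$. The two displayed identities hold in $\g$. Modulo these, a multilinear monomial depends only on its last variable $z_i$.
For $1\leq j\leq k$, the same substitution gives it the value $\delta_{i,j}c$, and we conclude in the same way. \end{proof}

\textbf{Examples.} Corollary \ref{cordim} gives the dimension of the space of $n$-linear operations of each of the following algebras. Here $c_1=1$, and the second column gives $c_k$ for $k\geq2$.
$$\begin{array}{c|c|c|c|c|c|c}
&c_k&n=1&2&3&4&5\\
\hline(T(V,\varphi),\shuffle,*),\ \varphi\neq0&1&1&3&19&189&2576\\
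\hline(\siso,\{-,-\},*)&k-1&1&3&20&207&2929\\
\hline(\siso,\diamond,*)&k&1&4&30&356&5780\\
\hline\g\mbox{ free Lie of rank }2,\ F\mbox{ faithful}&(k-1)!&1&3&20&210&3024
\end{array}$$
The first and last rows are the dimensions of the Com-PreLie and post-Lie operads \cite{Foissy1,Vallette}.

\subsection{Generic formal series}\label{secgeneric}

Feedback groups consist of series rather than polynomials. We therefore consider:
$$\widehat{L}=\prod_{n\geq0}V^{\otimes n}\otimes\g,$$
with the complete ultrametric topology defined by the ideals $\widehat{L}_{\geq d}=\prod_{n\geq d}V^{\otimes n}\otimes\g$. The operations of $L$ extend continuously to $\widehat{L}$ and satisfy the same identities.
The space $\mathcal{S}$ of sequences $u=(u_1,u_2,\ldots)$ in $\widehat{L}$, with the product topology, is completely metrizable. Each $u\in\mathcal{S}$ defines a morphism $p\mapsto p(u)$ from $\R$ to $\widehat{L}$.

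\begin{theorem}\label{theogeneric}
The sequences $u$ for which $p\mapsto p(u)$ is injective form a dense $G_\delta$ subset of $\mathcal{S}$. In particular, $\R$ embeds in $\widehat{L}$.
\end{theorem}

\begin{proof} The algebra $\R$ has an at most countable basis $p_1,p_2,\ldots$, where $p_i$ is homogeneous of some total degree $d_i$ in the variables.
Let $O_m$ be the set of $u\in\mathcal{S}$ such that $p_1(u),\ldots,p_m(u)$ are linearly independent. By Baire's theorem, it suffices to show that $O_m$ is open and dense.

Let $u\in O_m$. The span of $p_1(u),\ldots,p_m(u)$ is finite-dimensional, so it meets $\widehat{L}_{\geq d}$ trivially for some $d$.
The classes of these elements modulo $\widehat{L}_{\geq d}$ are then independent, and they depend only on the classes of finitely many $u_j$. So $O_m$ is open.

Let $u\in\mathcal{S}$ and $d\geq0$. By Theorem \ref{theomain}-3, $O_m$ contains a sequence $v$ of elements of $L_{\geq d}$.
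The elements $p_i(su+v)$, $1\leq i\leq m$, depend polynomially on $s\in\K$ and are independent for $s=0$. As $\K$ is infinite, they are independent for some $s\neq0$. Since:
$$p_i(u+s^{-1}v)=s^{-d_i}p_i(su+v),$$
the sequence $u+s^{-1}v$ belongs to $O_m$. It is congruent to $u$ modulo $\widehat{L}_{\geq d}$, so $O_m$ is dense. \end{proof}

\begin{corollary}
In the completion of $\siso$, a generic sequence freely generates a free pre-Lie algebra for $\bullet$. For $(\{-,-\},*)$, it freely generates a free algebra in the variety of post-Lie algebras with metabelian bracket.
\end{corollary}

\begin{proof} Apply Theorem \ref{theogeneric} with $\Omega=\{\diamond\}$. A polynomial in $\bullet$, or in $\{-,-\}$ and $*$, which vanishes on such a sequence is zero in $\R$, so it is an identity of $\siso$. We conclude with Corollaries \ref{corprelie} and \ref{corsiso}. \end{proof}

\textbf{Remark.} The completion is needed. Let $u\in\siso$ involve only words of length at most $d$, and extend $\bullet$ to the symmetric algebra as in \cite{Oudom}.
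The recursive formulas of \cite[Section 3.3]{Foissy} compute $u\bullet(v_1\ldots v_k)$ by means of operators $F_{j_1,\ldots,j_l}$, which vanish for $l\geq2$ in the SISO case \cite[Section 2.3]{Foissy}.
By induction on $d$, they give $u*(v_1\ldots v_k)=0$ for $k>d$, and then $u\bullet(v_1\ldots v_k)=0$ for $k>d+1$.
In the free pre-Lie algebra on one generator $z$, which has the rooted trees as a basis \cite{CL}, the element $z\bullet z^k$ is the corolla with $k$ leaves and is nonzero.
So no element of $\siso$ freely generates a free pre-Lie algebra.

\end{document}
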